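# The exact maximum time of two-neighbour bootstrap percolation on $[n]^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benevides and Przykucki proved that the maximum percolation time of two-neighbour bootstrap percolation on $[n]^2$ is $13n^2/18+O(n)$. We determine the maximum time exactly on $[n]^d$, for every $d\ge2$ and every $n\ge43$. In particular, we prove the conjecture of Benevides, Griffiths and Przykucki that it equals $\frac{6d^2-5d-1}{18}n^2+O(n)$ for fixed $d$.

## 1. Introduction

In two-neighbour bootstrap percolation, a set $A=A_0$ of sites of a graph is infected at time $0$. The set $A_{t+1}$ consists of $A_t$ and all sites with at least two neighbours in $A_t$. The set $A$ *percolates* if some $A_t$ is the whole graph, and the least such $t$ is its *percolation time*. Let $M_d(n)$ be the maximum percolation time of a percolating subset of the grid $[n]^d$.

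### Previous results

Answering a question of Bollobás, Benevides and Przykucki [3] proved that $M_2(n)=\frac{13}{18}n^2+O(n)$. Their lower and upper bounds have linear terms $-\frac{14}{9}n$ and $\frac{77}{18}n$. With Griffiths [3, Section 5], they obtained, for fixed $d$,
$$\frac{6d^2-5d-1}{18}n^2+O(n)\le M_d(n)\le\frac{d^2}{2}n^2+O(n),$$
and conjectured that the lower bound is sharp. To my knowledge, these are the best previous bounds.

Exact answers are known for related problems. Przykucki [5] proved that $M_d(2)=\lfloor d^2/3\rfloor$, and Zhu [6] solved the problem for Hamming graphs. Benevides and Przykucki [2] solved it for percolating subsets of $[n]^2$ of minimum size. For higher thresholds on the hypercube, see Hartarsky [4].

### New results

Throughout, $d\ge2$ and
$$m=n-1=3h+\rho,\qquad \rho\in\{0,1,2\},\qquad N=(d-1)m.$$
Congruences are modulo $3$ unless stated otherwise. Put
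$$\Lambda=\frac{6d^2-5d-1}{18}m^2+\frac{dm-1}{2}-\frac h3-\frac{2(d-1)}9\mathbf 1_{\rho\ne0}-\frac13\mathbf 1_{h\equiv2}-\frac23\mathbf 1_{N-h\equiv2}.$$
Let $\eta=1$ if $d\ge3$ and $n\equiv4\pmod 9$, and let $\eta=0$ otherwise.

**Theorem 1.** *For all $d\ge2$ and $n\ge43$,*
$$M_d(n)=\lfloor\Lambda\rfloor-\eta .$$
*For $10\le n\le42$ we have $\lfloor\Lambda\rfloor-\eta\le M_d(n)\le\lfloor\Lambda\rfloor+2$.*

The threshold $43$ has not been optimised. Two consequences are immediate.

**Corollary 2.** *For $n\ge43$,*
$$M_2(n)=\left\lfloor\frac{13n^2-10n-\kappa}{18}\right\rfloor,$$
*where $\kappa=18,12,14,24,24,14,12,18,32$ for $n\equiv0,1,\dots,8\pmod9$, respectively.*

**Corollary 3.** *The Benevides–Griffiths–Przykucki conjecture holds. More precisely, uniformly in $d\ge2$ and $n\ge10$,*
$$M_d(n)=\frac{6d^2-5d-1}{18}(n-1)^2+\Big(\frac d2-\frac19\Big)(n-1)+O(d).$$

The proof is self-contained, but it uses ideas from earlier work. Growing a box by a short list of moves comes from [2, 3, 5]. Proposition 5 is a timed variant of the box-merging argument of Aizenman and Lebowitz [1]. Our construction refines the one sketched in [3, Section 5].

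The main new ingredients are a reduction to moves in every dimension (Section 3) and a counting identity (Section 4). The identity expresses the time lost by any sequence of moves as an explicit quadratic function plus errors that are essentially nonnegative. Section 5 analyses these errors, and Section 6 gives the matching construction.

## 2. Moves

A *box* of *shape* $x\in\mathbb Z_{\ge0}^d$ is a translate of $\prod_l\{0,\dots,x_l\}$. Thus $[n]^d$ has shape $\mathbf m=(m,\dots,m)$. A site outside a box has at most one neighbour in it. A process started in a box therefore stays there, and we may work in $\mathbb Z^d$.

We write $\tau(z)$ for the infection time of $z$, $|z-z'|$ for the $\ell_1$ distance, and $B\vee v$ for the smallest box containing $B$ and $v$. For $x\in\mathbb Z^d$ put
$$S(x)=\sum_lx_l,\qquad c_i(x)=S(x)-x_i,\qquad Q(x)=\sum_{i<j}x_ix_j+\frac{S(x)}2.$$
Note that $Q(x+e_i)-Q(x)=c_i(x)+\frac12$.

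A *move* takes a shape $x$ to $x+\Delta$. It has a *duration*, and its *cost* is $Q(x+\Delta)-Q(x)$ minus its duration. In the table, $S$ and $c_l$ are evaluated at $x$, and different letters in the same row denote different coordinates.

| Type | $\Delta$ | Condition | Duration | Cost |
|---|---|---|---|---|
| I | $e_i$ | $x=0$ | $0$ | $\frac12$ |
| D | $2e_i$ | | $c_i+2$ | $c_i-1$ |
| X | $e_i+e_j$ | $x_i\ge\max(x_j,1)$, or $x=0$ | $c_j+1$ | $c_i+1$ |
| Z | $e_i+e_j$ | $x_i=x_j=0$, $x\ne0$ | $S+2$ | $c_i$ |
| T | $2e_i+e_k$ | | $c_i+c_k+3$ | $c_i+\frac12$ |
| T | $3e_i$ | | $2c_i+1$ | $c_i+\frac12$ |
| Y | $e_i+e_j+e_k$ | | $2S+3-x_i-x_j-x_k$ | $S+\frac32$ |

There are three exceptions to the table.

* **(E1)** If $c_i=0$, the move $2e_i$ has duration $1$ and cost $0$.
* **(E2)** If $c_i=1$, the move $3e_i$ has duration $4$ and cost $\frac12$.
* **(E3)** If $c_i=1$, $x_i\ge1$ and $k\ne i$, the move $2e_i+e_k$ has duration $c_k+3$ and cost $\frac52$.

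All costs are nonnegative multiples of $\frac12$, and only D-moves can have cost $0$. We also record the following consequence of the definitions.

> **(A)** The duration of $3e_i$ is at least that of $2e_i$. Every other move with $S(\Delta)=3$ has duration at least $c^*+3$, where $c^*=\max\{c_l:\Delta_l>0\}$.

Every shape $x$ can be reached from $0$ by moves. Let $\Psi(x)$ be the maximum total duration of such a sequence. Then $V(x)=Q(x)-\Psi(x)$ is the minimum total cost. For a box $B$ of shape $x$, write $\Psi(B)=\Psi(x)$.

## 3. From percolation to moves

We repeatedly use the following fact, which we call *sweeping*. Let $z_0,\dots,z_r$ be a path with $\tau(z_0)\le t$. If each $z_s$ with $s\ge1$ has a neighbour off the path that is infected by time $t+s-1$, then $\tau(z_r)\le t+r$.

Let $B$ have shape $x$, and suppose that $\operatorname{dist}(v,B)=2$ and $\operatorname{dist}(w,B\vee v)=1$. Call the triple $(B,v,w)$ *bad* if both of the following hold:

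* $B\vee v$ has shape $x+2e_i$, where $c_i(x)=1$ and $x_i\ge1$;
* $\operatorname{dist}(w,B)=3$ and $w$ is not adjacent to $v$.

**Lemma 4.** *Suppose that a box $B$ and the sites named below are infected at time $0$, and that one of the following holds.*

*(a) $\operatorname{dist}(v,B)=2$, and $B'=B\vee v$.*

*(b) $\operatorname{dist}(v,B)=\operatorname{dist}(w,B\vee v)=1$, and $B'=B\vee v\vee w$.*

*(c) $\operatorname{dist}(v,B)=2$, $\operatorname{dist}(w,B\vee v)=1$, the triple $(B,v,w)$ is not bad, and $B'=B\vee v\vee w$.*

*Then $B'$ is fully infected within the duration of the move from the shape $x$ of $B$ to the shape of $B'$.*

*Proof.* The *offset* of a site is the site minus its nearest point in $B$. The sites with a given offset form a box, called a *cell*. A cell whose offset is a nonzero multiple of $e_l$ has diameter $c_l$.

**(a)** After reflections, the offset of $v$ is $2e_i$ (the *straight* case) or $e_i+e_j$ (the *diagonal* case). Let $C$ be the cell of $v$ and $g$ its diameter. Thus $g=c_i$ or $g=S-x_i-x_j$, respectively.

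The box $B_1=B\vee v$ consists of $B$, $C$, and one or two cells at distance $1$ from $B$. Each of the latter contains a neighbour of $v$, which is infected by time $1$. Sweep these cells along geodesics, using neighbours in $B$. Then sweep $C$ from $v$ with $t=2$, using the neighbours $z-e_i$. This gives
$$\tau(z)\le|z-v|\quad(z\in B_1\setminus C),\qquad \tau(z)\le|z-v|+2\quad(z\in C).\tag{1}$$
So a cell of $B_1$ with offset $e_l$ is full by time $c_l+1$. The cell $C$ is full by time $g+2$, and at time $0$ if $g=0$. These bounds give the durations of D, X and Z, including (E1).

**(b)** If $\operatorname{dist}(w,B)=2$, then $B'=B\vee w$ and (a) applies. Otherwise $v$ and $w$ lie in different cells with offsets $\pm e_i$ and $\pm e_j$. By sweeping, these are full by times $c_i$ and $c_j$. If $i=j$, this fills $B'$. If $i\ne j$, the one remaining cell is full by time $\max(c_i,c_j)+1$. Both bounds suffice.

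**(c)** Suppose first that $\operatorname{dist}(w,B)\le2$. A cell of $B'$ whose offset is a multiple of some $e_l$ lies in $B\vee v$ or in $B\vee w$. By the above, its sites satisfy $\tau(z)\le c_l+\operatorname{dist}(z,B)$. Every other site of $B'$ has two neighbours in $B'$ that are closer to $B$. Induction on the distance gives
$$\tau(z)\le c^*+\operatorname{dist}(z,B)\le c^*+3\qquad(z\in B').$$
If the move is $3e_i$, then $B'=(B\vee v)\cup(B\vee w)$ is full within the duration of $2e_i$. In both cases (A) finishes the proof.

Now let $\operatorname{dist}(w,B)=3$, and keep the notation of (a). By (a) and (A), the box $B_1$ is filled in time. We have $w=y+e$ with $y\in C$ and $e=\pm e_k$ for some $k$. Also $B'=B_1\cup(F+e)$, where $F$ is the face of $B_1$ through $y$ perpendicular to $e$. Let $g'$ be the diameter of $F$.

By (1), every $z\in F\setminus\{y\}$ satisfies $\tau(z)\le g+|z-y|$, with at most one exception. The possible exception is a neighbour $z^*\in C$ of $y$ with $|z^*-v|=g$, for which the bound is larger by one. Such a site is a corner of $C$, and hence of $B_1$.

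Sweeping from $w$ gives $\tau(z+e)\le g+2+|z-y|$ for all $z\in F$. This improves by one if some geodesic from $y$ to $z$ avoids $z^*$. Suppose that $|z-y|=g'$ and no such geodesic exists. Then $y$ and $z$ are opposite corners of $F$ and the first step of a geodesic is forced. So $F$ is a segment, its ends are $y$ and $z^*$, and $g'=1$. Therefore $F+e$ is full by time
$$g+g'+1+\mathbf 1_{g'=1}.\tag{2}$$

We compare (2) with the durations.

* *Diagonal, $k\notin\{i,j\}$.* Here $g'=c_k+2$, and (2) is the duration of Y.
* *Diagonal, $k\in\{i,j\}$, say $k=i$.* Here $g'=c_i+1$, and (2) is at most $c_i+c_j+3-x_i$. This is at most the duration of $2e_i+e_j$, also under (E3).
* *Straight, $k=i$.* Here $g'=c_i$, and (2) is the duration of $3e_i$, also under (E2).
* *Straight, $k\ne i$.* Here $g'=c_k+2$, and (2) is the required duration unless (E3) applies.

It remains to treat (E3) in the last case. Here $C=\{v,v'\}$ has two sites, and $y=v$ because the triple is not bad. Every $z\in F\setminus C$ is joined to $v$ by a geodesic whose first step is to $v-e_i$, and which thus avoids $v'$. By (1) and sweeping, $\tau(z+e)\le1+g'=c_k+3$. If $v'\in F$, then $\tau(v')\le3$, so $\tau(v'+e)\le4\le c_k+3$. ∎

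**Proposition 5.** *A set that percolates in a box of shape $x$ does so by time $\Psi(x)$.*

*Proof.* Fix such a set $A$. A *chain* is a sequence of boxes $B_0=\{v_0\}$, $B_s=B_{s-1}\vee v_s$, with $v_0\in A$, such that for each $s\ge1$:

1. $\operatorname{dist}(v_s,B_{s-1})\in\{1,2\}$ and $\tau(v_s)\le\Psi(B_{s-1})$;
2. if this distance is $1$ and $s\ge2$, then also $\tau(v_s)\le\Psi(B_{s-2})$, and $(B_{s-2},v_{s-1},v_s)$ is not bad.

By induction, each $B_s$ is full by time $\Psi(B_s)$. Indeed, if the last distance is $2$, apply Lemma 4(a) to $B_{s-1}$ at time $\Psi(B_{s-1})$. If it is $1$ and $s\ge2$, apply Lemma 4(b) or (c) to $B_{s-2}$ at time $\Psi(B_{s-2})$. If it is $1$ and $s=1$, then $B_1\subseteq A$.

Let $B=B_s$ be maximal under inclusion among the boxes occurring in chains.

*Claim: no site at distance $1$ or $2$ from $B$ is infected by time $\Psi(B)$.*

For distance $2$ this is immediate, since such a site would extend the chain.

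Next suppose that some $w\in A$ is at distance $1$. Since $w$ does not extend the chain, $(B_{s-1},v_s,w)$ is bad. The cell of $v_s$ relative to $B_{s-1}$ is then $\{v_s,v'\}$, and $v'$ is adjacent to $w$. Also $\Psi(B_{s-1})\ge1$, since $B_{s-1}$ has diameter at least $2$.

If $\tau(v')\le\Psi(B_{s-1})$, we can replace $v_s$ by $v'$ and then append $w$, contradicting maximality. So $\tau(v')>\Psi(B_{s-1})\ge1$, which forces $v_s\notin A$. Hence $v_s$ has two neighbours infected before it, and neither is $v'$. As $v_s$ has only two neighbours in $B$, one of these earlier neighbours lies outside $B$. It extends the chain, again a contradiction.

So no site of $A$ is at distance $1$ from $B$. If some site at distance $1$ is infected by time $\Psi(B)$, take an earliest one. It has a neighbour outside $B$ that was infected before it. That neighbour is at distance $1$ or $2$ from $B$, which is impossible. This proves the claim.

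Let $B,B'$ be distinct maximal boxes with $\Psi(B')\le\Psi(B)$. The box $B'$ is connected, is not contained in $B$, and is full by time $\Psi(B)$. By the claim, $\operatorname{dist}(B,B')\ge3$. The union of the maximal boxes is therefore closed under the infection rule. It contains $A$, so it is the whole box. By connectedness there is only one maximal box, and the proposition follows. ∎

In particular, $M_d(n)\le Q(\mathbf m)-V(\mathbf m)$.

## 4. A counting identity

From now on $m\ge9$.

### 4.1 Profiles

A *profile* consists of integers $u,p$ and $d-2$ further integers $q_j$ such that $u+3p+3\sum q_j=N$. Its *value* is
$$\Phi=\frac{N^2}6+\frac{u^2}3+\frac{3p^2+p}2+\sum_jq_j^2 .$$
Write $u=h+u'$, $3p=2h+p'$ and $q_j=h+q_j'$. Then $u'+p'+3\sum q_j'=(d-1)\rho$, and expanding gives
$$\Phi=W+\frac{u'(u'-1)}3+\frac{p'(p'-1)}6+\sum_jq_j'(q_j'-1),$$
where
$$W=\frac{N^2}6+\frac{(d-1)\big(m^2+\rho(3-\rho)\big)}9+\frac h3 .$$
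Since $u'\equiv N-h$ and $p'\equiv h$, the fractional parts of the terms do not depend on the profile. Set $V^*=W+\frac23\mathbf 1_{N-h\equiv2}+\frac13\mathbf 1_{h\equiv2}$. Then
$$\Phi=V^*+\delta,\qquad \delta=\Big\lfloor\frac{u'(u'-1)}3\Big\rfloor+\Big\lfloor\frac{p'(p'-1)}6\Big\rfloor+\sum_jq_j'(q_j'-1)\in\mathbb Z_{\ge0}.\tag{3}$$
Substituting $Q(\mathbf m)=\binom d2m^2+\frac{dm}2$ gives
$$\Lambda=Q(\mathbf m)-V^*-\tfrac12.\tag{4}$$

Profiles arise as follows. Given integers $q,p,(q_j)$, put $K=q+p+\sum q_j$ and $r=N-3K+2q$. Then $u=q+r$, $p$, $(q_j)$ is a profile, and
$$KN-\frac32K^2+q^2+p^2+\sum_jq_j^2+\frac{p(p+1)}2=\Phi-\frac{r^2}2.\tag{5}$$
To check this, use $KN-\frac32K^2=\frac16\big(N^2-(r-2q)^2\big)$.

### 4.2 Reading the moves backwards

Fix a sequence of moves from $0$ to $\mathbf m$ of total cost $V=V(\mathbf m)$, and number it backwards. Thus $x(0)=\mathbf m$, and move $t$ takes $x(t)$ to $x(t-1)=x(t)+\Delta_t$ at cost $\gamma_t$.

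Call a shape *thin* if $c_l\le1$ for some $l$. Let $L$ be the first index for which $x(L)$ is thin, and let $b$ index a largest coordinate of $x(L)$. Then $c_b(x(L))\in\{0,1\}$. For $t\le L$ the shape $x(t-1)$ is not thin, so move $t$ is not of type I and does not fall under (E1) or (E2).

The coordinate $i$ in the table is the *leader* of a move, and $j,k$, where present, are its *followers*. For $3e_i$, the coordinate $i$ is both leader and follower. The types Z and Y are symmetric in their coordinates, and for them we choose a leader different from $b$. Let $i_t$ be the leader of move $t$.

Now discard the moves after $L$ and replace them by infinitely many *virtual* T-moves. For $t>L$, put
$$i_t=b,\qquad\Delta_t=2e_b+e_k,\qquad x(t)=x(t-1)-\Delta_t,\qquad\gamma_t=c_b(x(t))+\tfrac12,$$
where $k\ne b$ is fixed. Coordinates and costs may now be negative. Define
$$R_K=V-\sum_{t\le K}\gamma_t .$$

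**Lemma 6.**

*(i) If $b$ leads move $L$, then $c_b(x(L))=1$, and move $L$ is an X-move of cost $2$ or an (E3)-move of cost $\frac52$.*

*(ii) If $K\ge L$, then $R_K\ge\frac12c_b(x(K))^2$.*

*(iii) If $K<L$, then $R_K\ge1$. Moreover, $R_K\ge\frac52$ if $b$ leads move $L$, and $R_K\ge\frac12S(x(K))-1$ otherwise.*

*Proof.* (i) The move raises $c_b$ from at most $1$ to at least $2$, and it is not of type Z or Y. So it is of type X or T with a follower other than $b$, and $c_b(x(L))=1$. The choice of $b$ gives $x_b(L)\ge1$. The costs follow.

(ii) The quantity $R_L$ is the total cost of the discarded moves, so $R_L\ge0$. If $c_b(x(L))=1$, then $x(L)$ has an odd coordinate. Some discarded move is then not of type D, so $R_L\ge\frac12$. This proves the case $K=L$. The rest follows from
$$\gamma_t=\tfrac12c_b(x(t-1))^2-\tfrac12c_b(x(t))^2\qquad(t>L).$$

(iii) For $t\le L$, the table and $c_{i_t}(x(t-1))\ge2$ give $\gamma_t\ge\frac12S(\Delta_t)\ge1$. Together with (i) and (ii), this proves the first two bounds.

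If $i_L\ne b$, then $c_{i_L}(x(L))\ge x_b(L)$, so the table gives
$$\gamma_L-\tfrac12S(\Delta_L)\ge\max\{0,\,x_b(L)-2\}\ge\tfrac12x_b(L)-1 .$$
Therefore
$$R_K\ge\tfrac12\big(S(x(K))-S(x(L))\big)+\tfrac12x_b(L)-1+\tfrac12c_b(x(L))=\tfrac12S(x(K))-1.\qquad∎$$

### 4.3 The identity

Let $q_l(t)$ be the number of moves $s\le t$ led by $l$. Define
$$\alpha_s(l)=3-2\cdot\mathbf 1_{l=i_s}-c_l(\Delta_s).$$
Since $c_l$ is linear and $c_l(\mathbf m)=N$,
$$c_l(x(t))=N-3t+2q_l(t)+\sum_{s\le t}\alpha_s(l).\tag{6}$$
In the notation of the table,
$$\alpha_s(l)=\begin{cases}1&\text{for D},\\ 1-\mathbf 1_{l=i}+\mathbf 1_{l=j}&\text{for X and Z},\\ \mathbf 1_{l\text{ is the follower}}&\text{for T},\\ -\mathbf 1_{l=i}+\mathbf 1_{l=j}+\mathbf 1_{l=k}&\text{for Y}.\end{cases}$$

Given $K$, write $q_l=q_l(K)$. Let $\nu_l(s)$ be the number of moves $t$ with $s\le t\le K$ that are led by $l$. Summing (6) with $l=i_t$ over $t\le K$ gives
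$$\sum_{t\le K}\gamma_t=KN-\frac32K^2+\sum_lq_l^2+\sum_{s\le K}E_s,\tag{7}$$
where
$$E_s=\gamma_s-c_{i_s}(x(s))-\frac12+\sum_l\alpha_s(l)\nu_l(s).$$
Here we used $\sum_{t\le K}2q_{i_t}(t)=\sum_lq_l(q_l+1)$. Identity (7) is purely algebraic and does not need the sequence to be optimal.

We now choose $K$. The quantity $N-3t+2\max_lq_l(t)$ starts at $N$ and decreases by $1$ or $3$ at each step. Hence we can fix $K$ such that
$$r:=N-3K+2\max_lq_l\in\{-1,0,1\}.$$
Choose distinct coordinates $f$ and $a$ with $q_f=\max_lq_l$ and $q_a=p:=\min_lq_l$. Then
$$K-p\ge K/2\ge(N-1)/6>1.\tag{8}$$
The numbers $u=q_f+r$, $p$ and $(q_l)_{l\ne a,f}$ form a profile. Let $\delta$ be as in (3) for this profile. With $z_+=\max(z,0)$, put
$$\varepsilon_s=E_s-(p+1-s)_+,\qquad\lambda_l(s)=\nu_l(s)-(p+1-s)_+ .$$
Since $\nu_l(s)\ge(q_l+1-s)_+$, every $\lambda_l(s)$ is a nonnegative integer. Combining (3), (5) and (7) yields
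$$V=V^*+\delta-\frac{r^2}2+\Gamma,\qquad\text{where }\ \Gamma=R_K+\sum_{s\le K}\varepsilon_s .\tag{9}$$

**Lemma 7.** *Let $s\le K$.*

*(i) If move $s$ has type T, X or Y, then $\varepsilon_s\ge\lambda_l(s)$ for every $l$ with $\alpha_s(l)\ge1$. In particular, this holds for every follower $l$. For X-moves and (E3)-moves the bound improves by $\frac12$.*

*(ii) If move $s$ has type D or Z, then $\varepsilon_s\ge\min\{K-s,\,K-p-1\}-\frac12$.*

*Consequently every $\varepsilon_s$ is nonnegative, except that $\varepsilon_K$ may equal $-\frac12$ when move $K$ has type D or Z.*

*Proof.* For T and X, all $\alpha_s(l)$ are nonnegative. The term $\gamma_s-c_{i_s}(x(s))-\frac12$ equals $0$ for an ordinary or virtual T-move, $\frac12$ for X, and $1$ under (E3). This proves (i) for these types.

For Y and Z, the leader $i$ is not $b$. Every move led by $i$ is therefore a real move, and lowers the $i$th coordinate when read backwards. Hence $\nu_i(s)\le x_i(s)+1$. For Y this gives
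$$E_s=x_i(s)+1-\nu_i(s)+\nu_j(s)+\nu_k(s)\ge\nu_j(s)+\nu_k(s),$$
which completes (i). For Z it gives $\nu_i(s)=1$, so
$$E_s\ge-\tfrac12+\sum_{l\ne i}\nu_l(s)=K-s-\tfrac12 .$$
For D we have $E_s=-\frac32+(K-s+1)=K-s-\frac12$. This proves (ii). The last assertion follows from (8). ∎

By Lemmas 6 and 7, $\Gamma\ge-\frac12$. So (9) gives $V\ge V^*-1$. By Proposition 5 and (4),
$$M_d(n)\le\Lambda+\tfrac32\qquad(n\ge10).\tag{10}$$
This is already the upper bound required by the conjecture.

## 5. The exact upper bound

**Proposition 8.** *If $m\ge42$, then $V\ge V^*+\eta+\frac12$.*

*Proof.* Here $h\ge14$, and $K-p\ge7$ by (8). By (9), $V-V^*$ is a multiple of $\frac12$. We may therefore assume that $V\le V^*+1$, which gives
$$\delta+\Gamma\le\tfrac32.\tag{11}$$
In particular $\delta\le2$. From (3) we read off:
$$\delta\le2\ \Longrightarrow\ u\le h+3,\quad 3p\le2h+4;\tag{12}$$
$$\delta\le1\ \Longrightarrow\ h-1\le u\le h+2,\quad3p\le2h+3,\quad q_l\ge h\ \ (l\ne a,f).\tag{13}$$

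**Step 1: $b$ leads move $L$.** Suppose that its leader is $i\ne b$.

If $K<L$, then $R_K\ge1$, so $\delta\le1$. Each move changes $S$ by at most $3$, so
$$S(x(K))\ge dm-3K=m+3r-2u\ge h-7\ge7 .$$
Lemma 6(iii) gives $R_K\ge\frac52$. Thus $\Gamma\ge2$, contradicting (11).

Now let $K\ge L$. We have $x_i(L)\le1$. A move changes the $i$th coordinate by at most $2$ for having $i$ as its leader, plus $1$ for having $i$ as a follower. So at least $m-1-2q_i$ moves $s\le L$ have $i$ as a follower. None of them is a Z-move: that would give $s<L$ and $x_i(s)=0$, although move $L$ lowers this coordinate further.

Each such move has $\nu_i(s)\ge1$. Hence $\lambda_i(s)\ge1$ if $s>p$ or $q_i>p$. By Lemma 7(i) and (12), the number of moves with $\varepsilon_s\ge1$ is at least
$$\min\{m-1-2q_f,\ m-1-3p\}\ge h-9\ge5 .$$
This again contradicts (11).

**Step 2: consequences.** If $K<L$, Lemma 6(iii) would now give $\Gamma\ge2$. So $K\ge L$, and move $K$ has type X or T. By Lemmas 6(i) and 7,
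$$\varepsilon_s\ge0\ \text{ for all }s\le K,\qquad\varepsilon_L\ge\tfrac12 .$$
By (11), $\delta\le1$, and $\varepsilon_s\le1$ for $s\ne L$. By (13), every $l\ne a$ has $q_l\ge h-2$. Hence $q_l-p\ge h/3-3>1$, that is,
$$q_l\ge p+2\qquad(l\ne a).\tag{14}$$

**Step 3: $R_K\ge r^2/2$.** Otherwise $r=\pm1$ and, by Lemma 6(ii), $c_b(x(K))=0$. So $K=L+1$, and moves $K-1$ and $K$ are both led by $b$.

Suppose that $b=a$. Then $\nu_l(p+1)\ge2$ for all $l$, using the last two moves for $l=b$ and (14) for $l\ne b$. Lemma 7 gives $\varepsilon_{p+1}\ge\frac32$. Since $p+1<L$, this contradicts Step 2.

Suppose that $b\ne a$. By (6), $\sum_{s\le K}\alpha_s(b)$ has the parity of $r$, so it is nonzero. Its terms are nonnegative, because $b$ leads no Y-move, and the last two terms vanish. So $\alpha_s(b)\ge1$ for some $s\le K-2$. We have $\nu_b(s)\ge\max\{2,\,q_b+1-s\}$, so $\lambda_b(s)\ge2$ by (14). Lemma 7 gives $\varepsilon_s\ge\frac32$, again contradicting Step 2.

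By Step 3 and (9),
$$V\ge V^*+\delta+\sum_{s\le K}\varepsilon_s\ge V^*+\tfrac12.\tag{15}$$
This proves the proposition when $\eta=0$.

**Step 4: the case $\eta=1$.** Now $d\ge3$, $m=3h$ and $h\equiv1$. We derive a contradiction from the assumption $V\le V^*+1$.

By (15), $\delta=0$, and $\varepsilon_s\le\frac12$ for $s\ne L$. Since $p'\equiv1$, formula (3) forces $3p=2h+1$. There is a coordinate other than $a$ and $f$, and $q_f$ is the largest count. So (13) gives $q_l\ge h$ for all $l\ne a$.

Each move changes $c_b$ by at most $3$. Hence $L\ge\lceil(N-1)/3\rceil\ge2h\ge p+h+2$. The moves $s\le p+h$ are therefore real. By Lemma 7, they have type T, X or Y, and they satisfy
$$\alpha_s(l)\ge1\ \Longrightarrow\ \lambda_l(s)=0.\tag{16}$$

Apply (16) to a follower $l$ of move $p+1$. It gives $\nu_l(p+1)=0$. So $l=a$, and $a$ leads all of the first $p$ moves. Consequently, for $l\ne a$ and $s\le p+h$,
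$$\nu_l(s)\ge h-(s-1-p)_+>(p+1-s)_+ .$$
By (16), $\alpha_s(l)\ge1$ is possible only for $l=a$. As $d\ge3$, an X-move or Y-move has $\alpha_s(l)\ge1$ for at least two coordinates. So each of the first $p+h$ moves is a T-move with follower $a$.

These moves lower the $a$th coordinate by $2p+(p+h)=3h+1>m$. This is impossible for real moves. ∎

By Propositions 5 and 8 and (4), $M_d(n)\le\lfloor\Lambda\rfloor-\eta$ for $n\ge43$.

## 6. The construction

Call $(x,\theta)$ *realisable* if some set eventually infects exactly a box of shape $x$, and some corner of that box has infection time at least $\theta$.

**Lemma 9.** *Let $(x,\theta)$ be realisable. Consider one of the following moves from $x$, and let $\theta'$ be its duration:*

*(i) $\Delta=2e_1$, where $x=\sigma e_1+e_2$ with $\sigma\ge0$;*

*(ii) $\Delta=e_1+e_2$, where $x=\sigma e_1+e_2$ with $\sigma\ge1$;*

*(iii) $\Delta=2e_i+e_k$, where $c:=c_i(x)\ge2$ and possibly $k=i$.*

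*Then $(x+\Delta,\theta+\theta')$ is realisable.*

*Proof.* Put $i=1$ in (i) and (ii). Let $A$ realise $(x,\theta)$. After translating and reflecting, its box is $B=\prod_l\{0,\dots,x_l\}$, and the corner $o=x_ie_i$ has infection time $\theta_0\ge\theta$. We add to $A$ the following set $U$:

* in (i), $U=\{o+2e_1\}$;
* in (ii), $U=\{o+e_1-e_2\}$;
* in (iii), $U=\{v,w\}$, where $v=o+2e_i$, $w=y+e_k$ and $y=x+2e_i$.

By Lemma 4, $A\cup U$ eventually infects exactly a box $B'$ of shape $x+\Delta$.

The sites of $U$ are at distance at least $3$ from each other and from $B\setminus\{o\}$. Hence $(A\cup U)_t=A_t\cup U\subseteq B\cup U$ for $t\le\theta_0$. By monotonicity, it suffices to show that the process started from $B\cup U$ takes at least $\theta'$ steps to infect some corner of $B'$.

In (i), the sites $o+e_1$, $o+e_1+e_2$ and $o+2e_1+e_2$ are infected at times $1$, $2$ and $3=\theta'$. In (ii), the new long row is infected one site at a time, and the corner $-e_2$ is infected at time $\sigma+1=\theta'$.

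In (iii), let $H_1$ and $H_2$ be the layers of $B\vee v$ with $i$th coordinate $x_i+1$ and $x_i+2$. Let $H_3=B'\setminus(B\vee v)$. Define $\varphi=0$ on $B\cup U$ and
$$\varphi(z)=\begin{cases}|z-v|,&z\in H_1,\\ |z-v|+2,&z\in H_2\setminus\{v\},\\ c+1+|z-w|,&z\in H_3\setminus\{w\}.\end{cases}$$
Note that $\varphi\le c+2$ on $B\vee v$, and $\varphi\ge c+2$ on $H_3\setminus\{w\}$.

Call a neighbour $z'\in B'$ of $z$ *early* if $\varphi(z')\le\varphi(z)-2$. Every $z\in B'\setminus(B\cup U)$ has at most one early neighbour:

* If $z\in H_1$, only its neighbour in $B$ can be early.
* If $z\in H_2$, only $v$ and $w$ can be early, and they have no common neighbour.
* If $z\in H_3$, only $w$ and $z-e_k$ can be early. If $z$ is adjacent to $w$, then $\varphi(z)=c+2$ and $z-e_k$ is a neighbour of $y$ in $B\vee v$. All such neighbours have $\varphi=c+1$, because $c\ge2$. So $z-e_k$ is not early.

Of the two neighbours that infect a site, at least one is therefore not early. Induction on time gives $\tau\ge\varphi$. The corner of $H_3$ opposite to $w$ is a corner of $B'$, and there $\varphi=c+1+c_k(x+2e_i)=\theta'$. ∎

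**Proposition 10.** *If $m\ge9$, then $M_d(n)\ge\lfloor\Lambda\rfloor-\eta$.*

*Proof.* **The profile.** Choose $\omega_1\in\{0,1,2\}$ with $\omega_1\equiv N-h$. For $j=2,\dots,d-1$, put
$$q_j'=\mathbf 1_{\omega_{j-1}<\rho},\qquad\omega_j=\omega_{j-1}+3q_j'-\rho .$$
Then $\omega_j\in\{0,1,2\}$ and $\omega_j\ge q_j'$. Put $u'=\omega_1$ and $p'=\rho-\omega_{d-1}$. Then $u'+p'+3\sum q_j'=(d-1)\rho$ and $p'\equiv h$. These numbers therefore define a profile $(u,p,(q_j))$ as in Section 4.1.

By (3), $\delta=0$ unless $p'=-2$, in which case $\delta=1$. The latter happens exactly when $\rho=0$ and $h\equiv1$. If it happens and $d=2$, take $u'=-1$ and $p'=1$ instead, which gives $\delta=0$. In all cases
$$\Phi=V^*+\eta,\qquad2\le u\le h+2 .$$

**The moves.** Form a list consisting of $m-2q_j$ copies of $j$, for $j=2,\dots,d-1$ in order, followed by $m-3p$ copies of $d$. Its length is $u+\sum q_j$. Since $h\ge3$, its first two entries equal $2$.

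Let $\sigma=m-2u+3\ge2$. Start from the shape $\sigma e_1+e_2$ and make the following moves, in forward order:

1. the X-move $e_1+e_2$;
2. $u-2$ T-moves led by $1$, then $q_j$ T-moves led by $j$ for $j=2,\dots,d-1$, with followers read from the list starting at its third entry;
3. $p$ moves $3e_d$.

The final shape is $\mathbf m$. For $2\le j\le d-1$,
$$u+\sum_{l=2}^{j-1}q_l-\sum_{l=2}^j(m-2q_l)=\omega_j-q_j'\ge0 .$$
So all copies of $j$ in the list are used before $j$ first leads a move. The same is clearly true of $d$.

**The cost.** Number these moves backwards and append one virtual move, with leader $1$, follower $2$ and cost $\frac12$. There are then $K=u+p+\sum q_j$ moves. Coordinate $1$ leads $u$ of them, and $N-3K+2u=0$.

In (7), the moves $3e_d$ have $E_s=p+1-s$ for $s\le p$. By the ordering property just proved, every other T-move has $E_s=0$, and the X-move has $E_s=\frac12$. By (5) and (7), the total cost is $\Phi+\frac12$. The real moves therefore cost $\Phi$, and their total duration is
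$$Q(\mathbf m)-Q(\sigma e_1+e_2)-\Phi=Q(\mathbf m)-\frac{3\sigma+1}2-V^*-\eta=\Lambda-\eta-\frac{3\sigma}2 .$$

**The set.** The pairs $(e_2,0)$ and $(e_1+e_2,1)$ are realisable, by two adjacent sites and two diagonal sites respectively. By Lemma 9(i), $(\sigma e_1+e_2,\lfloor3\sigma/2\rfloor)$ is realisable.

Lemma 9(ii) applies to the X-move. After that move the first two coordinates are both at least $2$, so Lemma 9(iii) applies to every later move. Hence
$$M_d(n)\ge\Lambda-\eta-\frac{3\sigma}2+\Big\lfloor\frac{3\sigma}2\Big\rfloor\ge\Lambda-\eta-\frac12 .$$
Since $M_d(n)$ is an integer, the proposition follows. ∎

Theorem 1 follows from Propositions 5, 8 and 10, together with (4) and (10).

**Remark.** Exception (E3) is needed for the exact answer, and it corrects a boundary case of the planar recursion in the arXiv version of [3]. With $M(k,\ell)$ denoting the maximum time on $[k]\times[\ell]$, that recursion includes the inequality
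$$M(k,\ell)\ge M(k-2,\ell-1)+k+\ell-2 .$$
When $\ell=3$, the two sites added in the corresponding construction have a common neighbour, which is infected at time $1$, and the inequality can fail. For example, it gives $M(7,3)\ge6+8=14$. However, the proof of Lemma 6(iii) applies to any shape that is not thin, and it gives $V(6,2)\ge\frac52$. Since $Q(6,2)=16$, Proposition 5 yields $M(7,3)\le13$. The asymptotic theorem of [3] remains true, by Corollary 2.
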